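\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\htp}{^{\sf H}}
\newcommand{\Am}{{\bf A}}\newcommand{\Bm}{{\bf B}}\newcommand{\Cm}{{\bf C}}
\newcommand{\Gm}{{\bf G}}\newcommand{\Hm}{{\bf H}}\newcommand{\Id}{{\bf I}}
\newcommand{\Pm}{{\bf P}}\newcommand{\Rm}{{\bf R}}\newcommand{\Sm}{{\bf S}}
\newcommand{\Vm}{{\bf V}}\newcommand{\Wm}{{\bf W}}\newcommand{\Xm}{{\bf X}}
\newcommand{\Ym}{{\bf Y}}\newcommand{\Sig}{\boldsymbol{\Sigma}}
\newcommand{\gv}{{\bf g}}\newcommand{\hv}{{\bf h}}\newcommand{\pv}{{\bf p}}
\newcommand{\tv}{{\bf t}}\newcommand{\uv}{{\bf u}}\newcommand{\vv}{{\bf v}}
\newcommand{\wv}{{\bf w}}\newcommand{\xv}{{\bf x}}\newcommand{\zv}{{\bf z}}
\newcommand{\alv}{\boldsymbol{\alpha}}
\DeclareMathOperator{\tr}{tr}
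\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{\bf A}

\begin{document}
\title{Random Beamforming at Every SNR:\\ Non-Asymptotic Bounds for the Deterministic Equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a multiple-input multiple-output (MIMO) multiple access channel with Haar-distributed precoders and independent channel columns, each with its own covariance matrix. Hoydis, Couillet and Debbah found a deterministic equivalent of its normalized mutual information and showed that the error vanishes for large systems at a fixed signal-to-noise ratio (SNR). We bound this error explicitly in every dimension, in the mean and with exponential tails. For Rayleigh fading, the mean error is at most $[M\log(1+2L/M)+K\log(1+L/K)]/N$, whatever the SNR and the power allocation. Here $N$ and $L$ count the receive and transmit antennas, $K$ the transmitters, and $M$ the covariance matrices up to scaling. This bound is optimal up to the logarithms. At fixed SNR, we remove all restrictions on the number of covariance matrices and obtain the optimal rate $1/N$ under four moments. Almost sure convergence is shown to need only two moments and an average power constraint. The proofs compare both the mutual information and its equivalent with an expected determinant, and require no stability analysis of the fixed-point equations.
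\end{abstract}

\section{Introduction}
The mutual information of a multi-antenna fading channel is known exactly only for simple channel laws \cite{telatar}. For richer models, it is usually replaced by a deterministic equivalent, that is, a formula built on a few fixed-point equations whose error disappears as the arrays grow. Hoydis, Couillet and Debbah \cite{hcd} obtained such a formula for a multiple access channel (MAC) that combines random isometric precoding with correlated fading. They used it to allocate power and to choose the number of data streams in an interference channel.

The formula performs better than its proof predicts. The theorem in \cite{hcd} has no rate of convergence, and it keeps the SNR fixed and the power of each stream bounded. Yet the simulations in \cite{hcd} show a close fit with ten antennas at $40$\,dB, including configurations in which one stream carries all the power of a transmitter. Later work has provided rates for related channels, but with constants that deteriorate as the SNR grows. This reflects the method, as resolvent estimates lose powers of the SNR.

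This paper makes three contributions. First, we write the equivalent of \cite{hcd} as the value of a minimization problem. Second, we show that it never exceeds the normalized logarithm of the expected determinant, and we bound the difference using second moments only. Third, we bound the distance from this expected determinant to the random determinant. The outcome is one inequality, valid in all dimensions, which contains the mutual information theorem of \cite{hcd}, gives it the optimal rate, and weakens its hypotheses on the moments, the covariances, the powers and the number of users. For Rayleigh fading, the inequality is uniform in the SNR. We know of no earlier bound of this kind for the correlated MAC, even without precoding.

Section~\ref{sec:sys} describes the channel and Section~\ref{sec:art} reviews earlier results. The new results are stated in Section~\ref{sec:main} and illustrated in Section~\ref{sec:ex}. Section~\ref{sec:con} lists what remains open. The appendices contain the proofs, the results we quote, and the technical lemmas.

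\textbf{Notations}: Vectors and matrices are set in bold. We write $\|\cdot\|$ for the Euclidean and spectral norms, $\succeq$ for the positive semidefinite order, $\per$ for the permanent, $e_l$ for the $l$th elementary symmetric polynomial, and $\psi$ for the digamma function. Logarithms are natural.

\section{System model}\label{sec:sys}
A receiver with $N$ antennas observes
\begin{align*}
{\bf y}=\sum_{k=1}^K\Hm_k\Wm_k\Pm_k^{\frac12}\xv_k+{\bf n}
\end{align*}
where
\begin{itemize}
\item[(i)] $\Hm_k\in\mathbb{C}^{N\times N_k}$ has columns $\hv_{kj}=N^{-\frac12}\Rm_{kj}^{\frac12}\uv_{kj}$, with $\Rm_{kj}\succeq0$ deterministic and $\E\,\uv_{kj}\uv_{kj}\htp=\Id_N$,
\item[(ii)] $\Wm_k$ is an $N_k\times N_k$ Haar unitary matrix,
\item[(iii)] $\Pm_k=\diag(\pv_k)\ne0$ has entries $p_{k1},\dots,p_{kN_k}\ge0$,
\item[(iv)] $\xv_k\sim\CN(0,\Id_{N_k})$ and ${\bf n}\sim\CN(0,\rho\Id_N)$, with $\rho>0$.
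\end{itemize}
The $\uv_{kj}$, $\Wm_k$, $\xv_k$ and ${\bf n}$ are mutually independent. A transmitter that sends $n_k$ streams has $N_k-n_k$ zeros in $\pv_k$. We put $L=\sum_kN_k$ and $\bar c_k=N_k/N$. The normalized mutual information is
\begin{align*}
I_N=\frac1N\log Z,\qquad Z=\det\Big(\Id_N+\frac1\rho\sum_{k=1}^K\Hm_k\Wm_k\Pm_k\Wm_k\htp\Hm_k\htp\Big).
\end{align*}

Our bounds depend on how the covariance matrices can be grouped. Split the indices $(k,j)$ with $\Rm_{kj}\ne0$ into $M$ \emph{classes} of sizes $L_1,\dots,L_M$. Let $\tau\ge1$ be such that any two matrices $\Rm,\Rm'$ of the same class satisfy
\begin{align}\label{eq:class}
c\,\Rm\preceq\Rm'\preceq\tau c\,\Rm\qquad\text{for some }c=c(\Rm,\Rm')>0.
\end{align}
A class may contain columns of several transmitters. The results hold for every such partition.

\begin{remark}\label{rem:class}
Singletons are always allowed, with $\tau=1$. The Kronecker model, in which the $\Rm_{kj}$ of transmitter $k$ are multiples of one matrix, has $M\le K$ and $\tau=1$. If all $\Rm_{kj}$ have condition number at most $C$, one can take $M=1$ and $\tau=C^2$, even when they are all different.
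\end{remark}

\section{State-of-the-art}\label{sec:art}
The fundamental equations of \cite{hcd} are
\begin{align}\nonumber
\bar g_k&=\frac1N\sum_{i=1}^{N_k}\frac{p_{ki}}{\bar c_k-g_k\bar g_k+g_kp_{ki}},\qquad
g_k=\frac1N\sum_{j=1}^{N_k}\frac{\delta_{kj}}{1+\bar g_k\delta_{kj}},\\\label{eq:fund}
\delta_{kj}&=\frac1N\tr\Rm_{kj}\Big(\frac1N\sum_{l,i}\frac{\bar g_l\Rm_{li}}{1+\bar g_l\delta_{li}}+\rho\Id_N\Big)^{-1}.
\end{align}
We call a solution \emph{admissible} if it is nonnegative and $g_k\bar g_k<\bar c_k$ for all $k$. The solution used in \cite{hcd} is admissible. With our zero-padded $\Pm_k$, the deterministic equivalent reads
\begin{align}\nonumber
\bar I_N&=\frac1N\log\det\Big(\Id_N+\frac1{N\rho}\sum_{k,j}\frac{\bar g_k\Rm_{kj}}{1+\bar g_k\delta_{kj}}\Big)-\sum_kg_k\bar g_k\\\label{eq:Ibar}
&\quad+\frac1N\sum_{k,j}\log(1+\bar g_k\delta_{kj})+\frac1N\sum_{k,i}\log\frac{\bar c_k-g_k\bar g_k+g_kp_{ki}}{\bar c_k}.
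\end{align}

\begin{theorem}[{\cite[Theorem 4]{hcd}}]\label{th:old}
Fix $K$ and $\rho$, and let $N\to\infty$ with each $\bar c_k$ bounded away from $0$ and $\infty$. Let the entries of the $\uv_{kj}$ be i.i.d.\ and centered, with a bounded moment of order $4+\epsilon$. Suppose that the $\Rm_{kj}$ take a bounded number of values, and that $\|\Rm_{kj}\|$ and $\|\Pm_k\|$ are bounded. Then $I_N-\bar I_N\to0$ almost surely and $\E I_N-\bar I_N\to0$.
\end{theorem}

The journal version \cite{chd} replaces the finite family by the hypothesis that $\|\Hm_k\|$ is almost surely bounded, and it requires $\limsup n_k/N_k<1$. Free deterministic equivalents \cite{sv,lgx} give another derivation of such formulas. These results carry no rate.

Rates are known for neighboring models. Without Haar precoders, the mean error for Rayleigh fading is $O(N^{-2})$ at fixed SNR. This was shown for the Kronecker model in \cite{hklnp}, and it extends to independent columns with well-conditioned covariances, which is a case of the general Gaussian analysis in \cite{zhuang}. For non-Gaussian entries, the bias and the fluctuations are both of order $1/N$ in general \cite{hln,llp}. Rates for a fixed polynomial in Haar matrices and bounded deterministic matrices are given in \cite{parraud}. None of these estimates is uniform in the SNR.

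Our method draws on a different literature. Expected determinants and minor expansions have been used to bound the ergodic mutual information in \cite{gao,oyman}. We rely on the description of expected determinants by stable polynomials due to Marcus, Spielman and Srivastava \cite{mss,mssfree}. Our lower bound on $\E Z$ is an application of Gurvits' capacity method \cite{gurvits}; see also \cite{aog,gl}. Variational formulas for free log-determinants, related to Theorem~\ref{th:var} below, appear in \cite{aj,ms}. Barvinok compared a Gaussian determinant with its mean, losing a constant factor per column \cite{barv99}. He also showed that the mixed discriminant of well-conditioned matrices is within a polynomial factor of its capacity \cite{barv16}, which is the closest precedent for our upper bound on $\E Z$. Lemma~\ref{lem:per} is a rank-two variant of a permanent inequality of Han and Niles-Weed \cite{hnw}. The main new steps are Lemma~\ref{lem:fading}, in which the $j$th column of a class costs only $O(1/j)$, and the telescoping estimate for Haar matrices in Lemma~\ref{lem:haar}.

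\section{Main Results}\label{sec:main}
We begin with a formula for $\bar I_N$ that avoids the fixed point. All proofs are given in Appendix~\ref{app:proofs}. Let $\Sig_{kj}=\Rm_{kj}/(N\rho)$. For positive $\tv=(t_{kj})$ and positive $\zv=(z_{ki})$ with $\sum_iz_{ki}=N_k$ for each $k$, define $a_k=\frac1{N_k}\sum_iz_{ki}p_{ki}$ and
\begin{align*}
F(\tv,\zv)=\log\det\Big(\Id_N+\sum_{k,j}a_kt_{kj}\Sig_{kj}\Big)+\sum_{k,j}(t_{kj}-1-\log t_{kj})-\sum_{k,i}\log z_{ki}.
\end{align*}

\begin{theorem}[Variational formula]\label{th:var}
The equations \eqref{eq:fund} have an admissible solution, and every admissible solution gives $N\bar I_N=\min F$. Every minimizer satisfies $t_{kj}\le1$ and $a_k\le\tr\Pm_k/N_k$.
\end{theorem}

The error terms are expressed through
\begin{align*}
r_k=\max_j\|\Rm_{kj}\|,\qquad \xi=\max_k\frac{r_k\|\Pm_k\|}{N\rho},\qquad s_k=\|\Pm_k\|\max_j\frac{\tr\Rm_{kj}}{N\rho},\qquad s=\max_ks_k.
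\end{align*}
Thus $s_k$ is the peak SNR of a stream of transmitter $k$. The fading and the precoders will contribute, respectively,
\begin{align*}
\Lambda&=\min\Big\{\sum_{k=1}^K\frac{r_k\tr\Pm_k}{N\rho},\ \ \tau\sum_{m=1}^M\log\big(1+L_m\min\{2,\xi\}\big)\Big\},\\
\Theta&=\sum_{k=1}^K\log\min\{N_k+1,\ 2+2s_k\}.
\end{align*}
The next result needs nothing beyond the model of Section~\ref{sec:sys}.

\begin{theorem}[Expected determinant]\label{th:det}
We have $0\le\log\E Z-N\bar I_N\le\Lambda+\Theta$.
\end{theorem}

To pass from $\E Z$ to $Z$, we use one of two assumptions. Each defines a constant $\nu$.

\begin{assumption}\label{as:g}
The fading is Rayleigh, i.e., $\uv_{kj}\sim\CN(0,\Id_N)$. We set $\nu=1$.
\end{assumption}

\begin{assumption}\label{as:v}
There is $\kappa\ge1$ such that $\Var(\uv_{kj}\htp\Am\uv_{kj})\le\kappa\|\Am\|\tr\Am$ for all $k,j$ and all $\Am\succeq0$. We set $\nu=1+2\kappa\log(1+s)$.
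\end{assumption}

\begin{remark}
If the entries of $\uv_{kj}$ are independent and centered, with fourth moments at most $m_4$, then $\Var(\uv_{kj}\htp\Am\uv_{kj})\le\max\{m_4-1,2\}\tr\Am^2$. Hence \textbf{A}~\ref{as:v} holds with $\kappa=m_4+1$. The assumption also allows dependent entries.
\end{remark}

\begin{theorem}[Mutual information]\label{th:main}
Assume \textbf{A}~\ref{as:g} or \textbf{A}~\ref{as:v}, and let $\Delta=\nu\Lambda+\Theta$. For all dimensions, covariance matrices, powers and noise levels, and for all $x\ge0$,
\begin{align*}
(i)\quad|\E I_N-\bar I_N|\le\frac\Delta N,\qquad\qquad
(ii)\quad\Pr\Big(|I_N-\bar I_N|>\frac{\Delta+x}N\Big)\le2e^{-x/(10\nu)}.
\end{align*}
In particular, $\E|I_N-\bar I_N|\le(\Delta+20\nu)/N$.
\end{theorem}

The two corollaries below correspond to the two terms in the definition of $\Lambda$.

\begin{cor}[Uniformity in the SNR]\label{cor:unif}
Under \textbf{A}~\ref{as:g}, for every $\rho>0$ and all $\Pm_1,\dots,\Pm_K$,
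\begin{align}\label{eq:unif}
|\E I_N-\bar I_N|\le\frac{\tau M}N\log\Big(1+\frac{2L}M\Big)+\frac KN\log\Big(1+\frac LK\Big).
\end{align}
If $L=O(N)$, $\tau=O(1)$ and $M+K=o(N)$, then $I_N-\bar I_N\to0$ almost surely and in $L^1$, however the noise level, the powers and the norms of the covariances vary with $N$. Under \textbf{A}~\ref{as:v}, the bound \eqref{eq:unif} holds with its first term multiplied by $\nu$, which grows only logarithmically in the SNR.
\end{cor}

\begin{cor}[Fixed SNR]\label{cor:fixed}
Fix $\rho$ and suppose that $L=O(N)$, $K=o(N)$, $\max_kr_k=O(1)$ and $\sum_k\tr\Pm_k=O(N)$. The $\Rm_{kj}$ may all be different. Then $I_N-\bar I_N\to0$ almost surely and in $L^1$ in each of the following cases.
\begin{itemize}
\item[(i)] \textbf{A}~\ref{as:v} holds with $\kappa$ bounded, and $\max_k\|\Pm_k\|$ is bounded. Then $\E|I_N-\bar I_N|=O(K/N)$.
\item[(ii)] \textbf{A}~\ref{as:v} holds with $\kappa$ bounded. Then $\E|I_N-\bar I_N|=O(K\log N/N)$.
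\item[(iii)] The entries of the $\uv_{kj}$ are i.i.d.\ with a fixed law of mean zero and variance one.
\end{itemize}
\end{cor}

Case (i) contains Theorem~\ref{th:old} and its journal version, and adds the rate $1/N$. By \cite{hln}, this rate cannot be improved, either in $L^1$ or for the bias, even with $K=1$ and $\Pm_1=\Id$. The next result shows that \eqref{eq:unif} is optimal up to the logarithms, and that the condition $M+K=o(N)$ cannot be relaxed.

\begin{prop}[Sharpness]\label{prop:sharp}
Assume \textbf{A}~\ref{as:g}.
\begin{itemize}
\item[(i)] For every divisor $M$ of $N$, there is a system with $M$ classes, $\tau=K=1$ and $L=N$ for which $\lim_{\rho\to0}N(\E I_N-\bar I_N)\ge5M/12$.
\item[(ii)] For every $K\le N$, there is a system with $K$ transmitters, $\tau=M=1$ and $L=2K$ for which $\lim_{\rho\to0}N(\E I_N-\bar I_N)\ge(2\log2-1)K$.
\end{itemize}
\end{prop}

\section{Examples}\label{sec:ex}
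\subsection{Multiple access channel}
Consider Rayleigh fading under the Kronecker model, with arbitrary and possibly singular correlation matrices at both ends. By Remark~\ref{rem:class} and Theorem~\ref{th:main},
\begin{align}\label{eq:kron}
|\E I_N-\bar I_N|\le\frac1N\sum_{k=1}^K\Delta_k,\qquad\Delta_k=\log\big[(N_k+1)(2N_k+1)\big].
\end{align}
The right-hand side depends only on the numbers of antennas. Consequently, a power allocation that maximizes $\bar I_N$ over any feasible set loses at most $\frac2N\sum_k\Delta_k$ in ergodic mutual information, at every SNR.

\subsection{Stream control in interference channels}
In the two-pair interference channel of \cite{hcd}, transmitter $k$ sends $n_k$ streams of power $N_k/n_k$. These powers are unbounded when $n_k=o(N_k)$, so Theorem~\ref{th:old} does not cover the whole search space. The sum-rate is a signed sum of four log-determinants. Two involve both transmitters, and the other two involve one each. By \eqref{eq:kron}, its deterministic equivalent is accurate to $3(\Delta_1+\Delta_2)/N$ for all $(n_1,n_2)$ and all $\rho$. The stream configuration selected by the method of \cite{hcd} is therefore within $6(\Delta_1+\Delta_2)/N$ of the optimal normalized ergodic sum-rate. This guarantee is conservative for small arrays, but it vanishes as $\log N/N$ uniformly in the SNR when $N_k=O(N)$.

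\section{Conclusion}\label{sec:con}
The deterministic equivalent of \cite{hcd} obeys an explicit error bound in every dimension. The bound has the optimal order at fixed SNR under the hypotheses of \cite{hcd}, and for Rayleigh fading it stays finite as the noise vanishes. We do not know whether the logarithms in \eqref{eq:unif} are necessary. Our argument does not detect the cancellation that gives a bias of order $N^{-2}$ for unprecoded Rayleigh channels at fixed SNR \cite{hklnp,zhuang}, and we have not treated the linear receivers studied in \cite{hcd}.

\appendices
\section{Proofs}\label{app:proofs}
From now on we replace $\hv_{kj}$ by $\hv_{kj}/\sqrt\rho$, so that $\E\hv_{kj}\hv_{kj}\htp=\Sig_{kj}$. When convenient, the columns carry a single index $j$, and $a_j$ denotes the $a_k$ of the transmitter that owns column $j$. For weights $\xv=(x_j)$, let
\begin{align*}
Z(\xv)=\det\Big(\Id+\sum_jx_j\hv_j\hv_j\htp\Big),\qquad D(\xv)=\E Z(\xv).
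\end{align*}
Let $\partial_\Xm$ denote the derivative in the direction $\Xm$ of a function of a matrix. It is linear in $\Xm$, and $\partial_\Vm^2\det=0$ if $\Vm$ has rank one. Hence, as in \cite{mss}, for deterministic $\Ym$,
\begin{align}\label{eq:mixed}
\E\det\Big(\Ym+\sum_jx_j\hv_j\hv_j\htp\Big)=\prod_j(1+x_j\partial_{\Sig_j})\det(\Ym).
\end{align}
If $\Ym,\Xm_1,\Xm_2,\ldots\succeq0$, the polynomial $\det(\Ym+\sum_iy_i\Xm_i)$ has nonnegative coefficients by the Cauchy--Binet formula. Thus
\begin{align}\label{eq:pos}
\partial_{\Xm_1}\cdots\partial_{\Xm_l}\det(\Ym)\ge0.
\end{align}
Let $\pi$ permute the indices of each transmitter, uniformly and independently. For $\Ym\succ0$ we have $\det(\Ym+\Hm_k\Xm\Hm_k\htp)=\det\Ym\,\det(\Id+\Am\Xm)$ with $\Am=\Hm_k\htp\Ym^{-1}\Hm_k$. Applying Lemma~\ref{lem:avg} to one transmitter at a time gives
\begin{align}\label{eq:perm}
\bar Z:=\E[Z\mid\Hm_1,\dots,\Hm_K]=\E_\pi Z(\pv_\pi),\qquad\pv=(\pv_1,\dots,\pv_K).
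\end{align}
Finally, $\tilde D(\xv)=\E_\pi D(\xv_\pi)$ is the symmetrization of $D$, so that $\E Z=\tilde D(\pv)$.

\begin{IEEEproof}[Proof of Theorem~\ref{th:var} (Variational formula)]
The three terms of $F$ are nonnegative. The sum of the last two tends to infinity as $(\tv,\zv)$ leaves every compact subset of the domain, so a minimizer exists. At a minimizer, put
\begin{align*}
\bar g_k=a_k,\qquad\delta_{kj}=\tr\Sig_{kj}\Big(\Id+\sum_{l,i}a_lt_{li}\Sig_{li}\Big)^{-1},\qquad g_k=\frac1N\sum_jt_{kj}\delta_{kj}.
\end{align*}
Stationarity gives $t_{kj}=1/(1+\bar g_k\delta_{kj})\le1$ and $1/z_{ki}=\lambda_k+g_kp_{ki}/\bar c_k$, where $\lambda_k$ is a Lagrange multiplier. Multiplying the last equation by $z_{ki}$ and averaging over $i$ yields $\lambda_k=1-g_k\bar g_k/\bar c_k=\frac1{N_k}\sum_jt_{kj}>0$. This is an admissible solution of \eqref{eq:fund}. If $a_k>\tr\Pm_k/N_k$, setting $z_{ki}=1$ for all $i$ would decrease $F$, which is impossible.

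Conversely, take any admissible solution. Since $\Pm_k\ne0$, we have $\bar g_k>0$. Put
\begin{align*}
\theta_k=\frac{g_k\bar g_k}{\bar c_k}\in[0,1),\qquad t^*_{kj}=\frac1{1+\bar g_k\delta_{kj}},\qquad z^*_{ki}=\frac1{1-\theta_k+\theta_kp_{ki}/\bar g_k}.
\end{align*}
The first equation of \eqref{eq:fund} says that $\sum_iz^*_{ki}p_{ki}=N_k\bar g_k$, and this implies $\sum_iz^*_{ki}=N_k$. The second says that $\sum_j(1-t^*_{kj})=N_k\theta_k$. Substitution in \eqref{eq:Ibar} gives $F(\tv^*,\zv^*)=N\bar I_N$.

For any feasible $\zv$, the numbers $z_{ki}(1-\theta_k+\theta_kp_{ki}/a_k)$ have average one over $i$, so their product is at most one. Hence $F(\tv,\zv)\ge\Psi(\tv,{\bf a})$, where $\Psi$ is obtained from $F$ by replacing $-\log z_{ki}$ with $\log(1-\theta_k+\theta_kp_{ki}/a_k)$. Regard the $a_k>0$ as free variables. Then $\Psi$ is convex in $(\log t_{kj},\log a_k)$, because $t-1-\log t$ is convex in $\log t$ and the other terms are logarithms of positive combinations of monomials. At $(\tv^*,\bar\gv)$, its partial derivatives in these variables are
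\begin{align*}
\bar g_kt^*_{kj}\delta_{kj}+t^*_{kj}-1=0,\qquad\sum_j(1-t^*_{kj})-\frac{\theta_k}{\bar g_k}\sum_iz^*_{ki}p_{ki}=0.
\end{align*}
Therefore $F(\tv,\zv)\ge\Psi(\tv^*,\bar\gv)=F(\tv^*,\zv^*)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:det} (Expected determinant)]
\emph{Step 1: removing the precoders.} Fix $k$ and give nonnegative values to the variables of the other transmitters. Let $f(a)$ be the value of $\tilde D$ when all variables of transmitter $k$ equal $a$. By Lemma~\ref{lem:roots}, $f(a)=f(0)\prod_{i=1}^{N_k}(1+\alpha_ia)$ with $\alpha_i\ge0$. Since $\tilde D$ is symmetric and multi-affine in these variables, its value at $\pv_k$ is $f(0)E(\alv,\pv_k)$, with $E$ as in Lemma~\ref{lem:avg}.

Moreover, $f(a)$ is the mean of $\det(\Ym+a\Hm_k\Hm_k\htp)$ for a random $\Ym\succeq\Id$ independent of $\Hm_k$. Hence $\sum_i\alpha_i=f'(0)/f(0)\le\sum_j\tr\Sig_{kj}$. By Lemma~\ref{lem:per}, the value at $\pv_k$ is at least $\min_{\zv_k}f(a_k)/\prod_iz_{ki}$, and at most $\min\{N_k+1,2+2s_k\}$ times this minimum. Write $D_\zv$ for $D$ evaluated at the weights $x_j=a_j$. Treating $k=1,\dots,K$ in turn, we obtain
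\begin{align}\label{eq:step1}
\E Z\ge\frac{D_\zv}{\prod_{k,i}z_{ki}}\quad\text{for some }\zv,\qquad\qquad\E Z\le\frac{e^\Theta D_\zv}{\prod_{k,i}z_{ki}}\quad\text{for all }\zv.
\end{align}

\emph{Step 2: lower bound.} Take $\zv$ from the first inequality in \eqref{eq:step1}. We choose $t_L,t_{L-1},\dots,t_1$ successively. Given $t_i$ for $i>j$, let
\begin{align*}
f_j(t)=\prod_{i<j}(1+a_i\partial_{\Sig_i})\det\Big(\Id+ta_j\Sig_j+\sum_{i>j}t_ia_i\Sig_i\Big).
\end{align*}
By Lemma~\ref{lem:roots}, $f_j(t)\le f_j(0)e^{\beta t}$ for $t\ge0$, where $\beta=f_j'(0)/f_j(0)$. The choice $t_j=1/(1+\beta)$ gives
\begin{align*}
f_j(0)+f_j'(0)\ge f_j(t_j)\,e^{t_j-1}/t_j.
\end{align*}
The left-hand side equals $f_{j+1}(t_{j+1})$ for $j<L$, and it equals $D_\zv$ for $j=L$ by \eqref{eq:mixed}. Chaining these inequalities shows that $\log\E Z\ge F(\tv,\zv)\ge N\bar I_N$.

\emph{Step 3: upper bound.} Let $(\tv,\zv)$ minimize $F$. Columns with $\Sig_j=0$ have $t_j=1$ and can be ignored. By Theorem~\ref{th:var}, Lemma~\ref{lem:order} applies to the weights $x_j=a_jt_j$. We use its ordering and its notation $\Sm_j,\ell_j,\epsilon_j$. In $D_\zv$, we replace $a_j\hv_j\hv_j\htp$ by $\Sm_j$ for $j=1,2,\ldots$ in turn. At step $j$, the other terms add up to
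\begin{align*}
\Ym=\Id+\sum_{i<j}\Sm_i+\sum_{i>j}a_i\hv_i\hv_i\htp\succeq\big(\|\Sm_j\|^{-1}+\ell_j/\tau\big)\Sm_j.
\end{align*}
The eigenvalues $\beta_l$ of $\Ym^{-1}\Sm_j$ therefore satisfy $q_l:=\beta_l/(1+\beta_l)\le\epsilon_j$. With $Q=\sum_lq_l$, and using $y\le e^{y-1}$,
\begin{align*}
\frac{t_j+\sum_l\beta_l}{\prod_l(1+\beta_l)}=t_j\prod_l(1-q_l)+\sum_lq_l\prod_{l'\ne l}(1-q_{l'})\le(t_j+Q)e^{\epsilon_j-Q}\le e^{\epsilon_j+t_j-1}.
\end{align*}
Averaging over $\hv_j$ only, we get
\begin{align*}
\E_{\hv_j}\det(\Ym+a_j\hv_j\hv_j\htp)=\Big(1+\frac1{t_j}\sum_l\beta_l\Big)\det\Ym\le e^{\epsilon_j}\frac{e^{t_j-1}}{t_j}\det(\Ym+\Sm_j).
\end{align*}
Together with \eqref{eq:step1}, this gives $\log\E Z\le\Theta+\sum_j\epsilon_j+F(\tv,\zv)\le\Theta+\Lambda+N\bar I_N$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main} (Mutual information)]
Let $\sigma=1/(5\nu)\le1/5$. For an almost surely positive random variable $X$ with finite mean, define its \emph{gap}
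\begin{align*}
\Gc(X)=\frac1\sigma\log\E\big[(X/\E X)^{-\sigma}\big].
\end{align*}
It has the following properties.
\begin{itemize}
\item[(G1)] $\Gc$ is nonnegative, invariant under scaling, and additive over independent factors.
\item[(G2)] If $X$ is a sum or integral, with deterministic positive weights, of variables $X_\omega$ with gap at most $\gamma$, then $\Gc(X)\le\gamma$. Indeed, $X/\E X$ is a convex combination of the $X_\omega/\E X_\omega$, and $y^{-\sigma}$ is convex.
\item[(G3)] If the gap of $X$ conditional on a $\sigma$-field $\mathcal F$ is almost surely at most a constant $\gamma$, then $\Gc(X)\le\gamma+\Gc(\E[X\mid\mathcal F])$. This follows by conditioning on $\mathcal F$ in the definition.
\end{itemize}
By \eqref{eq:perm}, Lemma~\ref{lem:fading} and (G2),
\begin{align}\label{eq:gapH}
\E\big[(\bar Z/\E Z)^{-\sigma}\big]\le e^{\sigma\nu\Lambda}.
\end{align}

Now condition on all channel matrices and on $\Wm_{k+1},\dots,\Wm_K$. The mean of $Z$ over $\Wm_1,\dots,\Wm_{k-1}$ is a mixture of the variables $\det\Ym\,\det(\Id+\Am\Wm_k\Pm_k\Wm_k\htp)$, where $\Ym\succeq\Id$ and $\Am=\Hm_k\htp\Ym^{-1}\Hm_k\preceq\Hm_k\htp\Hm_k$. By Lemma~\ref{lem:haar} and (G2), its conditional gap is at most $\log\zeta_k$, with
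\begin{align*}
\zeta_k=\min\big\{N_k+1,\ 1+\|\Pm_k\|\tr(\Hm_k\htp\Hm_k)/N_k\big\}.
\end{align*}
By (G3), the gap of $Z$ given the channel matrices is at most $\sum_k\log\zeta_k$. The $\zeta_k$ are independent and $\E\zeta_k\le\min\{N_k+1,1+s_k\}$. Jensen's inequality thus gives
\begin{align}\label{eq:gapW}
\E\big[(Z/\bar Z)^{-\sigma}\big]\le\prod_k\E\zeta_k^\sigma\le e^{\sigma\Theta}.
\end{align}
From \eqref{eq:gapH}, \eqref{eq:gapW} and the Cauchy--Schwarz inequality,
\begin{align}\label{eq:neg}
\E\big[(Z/\E Z)^{-\sigma/2}\big]\le e^{\sigma\Delta/2}.
\end{align}

By \eqref{eq:neg} and Jensen's inequality, $\E\log Z$ lies in the interval $[\log\E Z-\Delta,\log\E Z]$. By Theorem~\ref{th:det}, so does $N\bar I_N$. This proves $(i)$. Markov's inequality gives
\begin{align*}
\Pr(\log Z>N\bar I_N+\Delta+x)&\le\Pr(Z>e^x\,\E Z)\le e^{-x},\\
\Pr(\log Z<N\bar I_N-\Delta-x)&\le\Pr(Z<e^{-\Delta-x}\,\E Z)\le e^{-\sigma x/2},
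\end{align*}
which proves $(ii)$. The last assertion follows by integrating $(ii)$ over $x$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:unif}]
By concavity of the logarithm, $\Lambda\le\tau M\log(1+2L/M)$ and $\Theta\le K\log(1+L/K)$. Both are $o(N)$ under the stated growth conditions. Apply Theorem~\ref{th:main} and the Borel--Cantelli lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:fixed}]
In all cases, $\Lambda=O(1)$ and $\Theta\le K\log(1+L/K)=o(N)$. In case (i), $s$ and $\nu$ are bounded and $\Theta=O(K)$. In case (ii), $s=O(N)$ and $\nu=O(\log N)$. Theorem~\ref{th:main} and the Borel--Cantelli lemma settle these two cases.

For (iii), we use the weak concentration of quadratic forms, as in \cite{yaskov}. Let
\begin{align*}
\omega_N=\sup_{0\preceq\Am\preceq\Id}\frac1N\E|\uv\htp\Am\uv-\tr\Am|.
\end{align*}
Given $\eta>0$, truncation and centering give $\uv=\uv'+\uv''$, where $\uv'$ has bounded centered i.i.d.\ entries, $\E\|\uv'\|^2\le N$ and $\E\|\uv''\|^2\le\eta^2N$. Then $\E|\uv\htp\Am\uv-\uv'{}\htp\Am\uv'|\le2\eta N$ and $\Var(\uv'{}\htp\Am\uv')=O(N)$, uniformly in $\Am$. Hence $\limsup\omega_N\le4\eta$, and so $\omega_N\to0$.

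Take $\sigma=1/5$ and use the notation in the proof of Lemma~\ref{lem:fading}. Since $X_j\ge b$, we have $(X_j/\mu)^{-\sigma}\le1+\sigma|X_j-\mu|/b$. Since $\Bm\preceq b\Id$, the conditional gap of $X_j$ is at most $N\omega_N\|\Sm_j\|$. These bounds add up to $O(N\omega_N)=o(N)$, which replaces $\nu\Lambda$ in \eqref{eq:gapH}. Theorem~\ref{th:det} and \eqref{eq:gapW} use only second moments. The proof of Theorem~\ref{th:main} therefore gives its conclusions with $\nu=1$ and some $\Delta=o(N)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:sharp}]
If $\Gm$ is $n\times n$ with i.i.d.\ $\CN(0,1)$ entries, then $\E\log|\det\Gm|^2=\sum_{i\le n}\psi(i)=n\psi(n+1)-n$. Also, $n(\psi(n+1)-\log n)\ge\frac12-\frac1{12n}\ge\frac5{12}$. In both examples, the limit $\rho\to0$ commutes with the expectation and with the minimum in Theorem~\ref{th:var}, by monotonicity.

(i) Let $N=Mn$ and $\Pm_1=\Id_N$. Split the coordinates into $M$ blocks of size $n$, and let $n$ columns have $\Rm_{1j}$ equal to the projection on each block. After adding $N\log(N\rho)$, the quantity $N\E I_N$ tends to $M(n\psi(n+1)-n)$, and $N\bar I_N$ tends to
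\begin{align*}
M\inf_{\tv}\Big[n\log\sum_{j\le n}t_j+\sum_{j\le n}(t_j-1-\log t_j)\Big]=M(n\log n-n).
\end{align*}
The infimum follows from the arithmetic--geometric mean inequality, and is approached by equal $t_j\to0$.

(ii) Let $N_k=2$, $\Pm_k=\diag(1,0)$ and $\Rm_{k2}=0$, and let every $\Rm_{k1}$ be the projection on the first $K$ coordinates. Transmitter $k$ contributes $U_k\hv_{k1}\hv_{k1}\htp$, with $U_k$ uniform on $[0,1]$ and $\E\log U_k=-1$. After adding $K\log(N\rho)$, the quantity $N\E I_N$ tends to $K\psi(K+1)-2K$, and $N\bar I_N$ tends to
\begin{align*}
\inf_{\tv,\zv}\Big[K\log\sum_k\frac{t_kz_{k1}}2+\sum_k\big(t_k-1-\log(t_kz_{k1}z_{k2})\big)\Big]=K\log K-K-2K\log2.
\end{align*}
The infimum is found in the same way, with $t_k\to0$ and $z_{k2}\to2$. Subtracting the two limits gives each claim.
\end{IEEEproof}

\section{Related results}
A polynomial is \emph{stable} if it does not vanish when all its variables lie in the open upper half-plane $\mathbb{C}_+$.

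\begin{theorem}[Egorychev, Falikman \cite{ego,fal}]\label{th:vdw}
The permanent of a doubly stochastic $n\times n$ matrix is at least $n!/n^n$.
\end{theorem}

\begin{theorem}[Grace--Walsh--Szeg\H{o}, see \cite{wagner}]\label{th:gws}
Let $f$ be a symmetric multi-affine polynomial and let $x_1,\dots,x_n\in\mathbb{C}_+$. Then $f(x_1,\dots,x_n)=f(x,\dots,x)$ for some $x\in\mathbb{C}_+$.
\end{theorem}

\begin{theorem}[Specialization, see \cite{wagner}]\label{th:spec}
Giving a real value to one variable of a stable polynomial produces a stable polynomial or the zero polynomial.
\end{theorem}

\section{Useful Lemmas}
Lemmas~\ref{lem:avg} and~\ref{lem:roots} are standard \cite{mss,mssfree,wagner}, and their proofs are included for convenience. For $\alv,\pv\in\mathbb{R}^n$, we write $\bar\alpha,\bar p$ for the averages of the entries, and we define
\begin{align*}
E(\alv,\pv)=\frac1{n!}\per[1+\alpha_ip_j]=\sum_{l=0}^n\binom nl^{-1}e_l(\alv)e_l(\pv).
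\end{align*}

\begin{lemma}[Haar average]\label{lem:avg}
Let $\Am\succeq0$ have eigenvalues $\alv$ and let $\Pm=\diag(\pv)$. Then $\E\det(\Id+\Am\Wm\Pm\Wm\htp)=E(\alv,\pv)$, both when $\Wm$ is Haar unitary and when $\Wm$ is a uniform permutation matrix.
\end{lemma}
\begin{IEEEproof}
In the Haar case, we may take $\Am$ diagonal. Write $\alpha_\Ic=\prod_{i\in\Ic}\alpha_i$. The Cauchy--Binet formula gives
\begin{align}\label{eq:cb}
\det(\Id+\Am\Wm\Pm\Wm\htp)=\sum_{|\Ic|=|\Jc|}\alpha_\Ic\,p_\Jc\,|\det\Wm_{\Ic\Jc}|^2.
\end{align}
For fixed $\Ic$, the squared minors are identically distributed and sum to one. For a permutation, the determinant is $\sum_\Jc\det(\Am_{\Jc\Jc})\,p_{\pi(\Jc)}$, and the principal minors of size $l$ sum to $e_l(\alv)$.
\end{IEEEproof}

\begin{lemma}[Real roots]\label{lem:roots}
The polynomials $f$ and $f_j$ in the proof of Theorem~\ref{th:det} have the form $C\prod_i(1+\alpha_it)$, with $C>0$ and $\alpha_i\ge0$.
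\end{lemma}
\begin{IEEEproof}
They have nonnegative coefficients and a positive constant term, so it suffices to show that they are stable. For $\Ym\succ0$, the polynomial $\det(\Ym+\sum_iy_i\Sig_i)$ is stable. Indeed, if $\vv$ is in the kernel, the imaginary part of the quadratic form gives $\Sig_i\vv=0$ for all $i$, and then $\vv=0$.

If $g$ is stable, factoring it in the variable $y_i$ shows that $\mathrm{Im}(\partial_{y_i}g/g)\le0$ when all variables are in $\mathbb{C}_+$. Since $\mathrm{Im}(-1/x)>0$ on $\mathbb{C}_+$, the polynomial $(1+x\partial_{y_i})g$ is stable, with $x$ as a new variable. By Theorem~\ref{th:spec} and \eqref{eq:mixed}, $f_j$ and $D$ are stable. The polynomials $\tilde D$ and $D$ agree when the variables of each transmitter are equal. Theorem~\ref{th:gws}, applied to each transmitter, shows that $\tilde D$ is stable. By Theorem~\ref{th:spec}, so is $f$.
\end{IEEEproof}

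\begin{lemma}[Rank-two permanents]\label{lem:per}
Let $\alv,\pv\in[0,\infty)^n$. Let $\Phi$ be the minimum of $\prod_i(1+a\alpha_i)/\prod_jz_j$ over positive $\zv$ with $\sum_jz_j=n$, where $a=\frac1n\sum_jz_jp_j$. With $S=\bar\alpha\max_jp_j$,
\begin{align*}
\Phi\le E(\alv,\pv)\le\min\{n+1,\,2+2S\}\,\Phi.
\end{align*}
\end{lemma}
\begin{IEEEproof}
We may assume $\alv,\pv\ne0$. At a minimizer, let $q_i=a\alpha_i/(1+a\alpha_i)$ and let $\theta\in(0,1)$ be their average. Stationarity gives $1/z_j=1-\theta+\theta p_j/a$. The numbers $\tilde q_j=\theta z_jp_j/a=1-(1-\theta)z_j$ lie in $[0,1)$ and also have average $\theta$. A direct computation shows that
\begin{align*}
\frac{z_j(1+\alpha_ip_j)}{1+a\alpha_i}=1+x_iy_j,\qquad x_i=\frac{q_i-\theta}{\sqrt{\theta(1-\theta)}},\qquad y_j=\frac{\tilde q_j-\theta}{\sqrt{\theta(1-\theta)}}.
\end{align*}
Thus $E(\alv,\pv)/\Phi=E(\xv,{\bf y})$. The matrix $\frac1n[1+x_iy_j]$ is doubly stochastic, so Theorem~\ref{th:vdw} gives the lower bound.

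The mean square of $\xv$ is at most $1$. That of ${\bf y}$ is at most $(\max_j\tilde q_j-\theta)/(1-\theta)\le\max_j\tilde q_j$. By concavity, $\theta/(1-\theta)\le a\bar\alpha$, and hence $\tilde q_j/(1-\tilde q_j)=\theta p_j/((1-\theta)a)\le S$. The product $\lambda^2$ of the two mean squares is therefore at most $S/(1+S)$. If $\lambda=0$, then $E(\xv,{\bf y})=1$. Otherwise, rescale $\xv$ and ${\bf y}$ by reciprocal factors so that both have mean square $\lambda$.

For complex $w$ with $|w|^2=u$, the numbers $|1+wx_i|^2$ have average $1+\lambda u$, so their product is at most $(1+\lambda u)^n$. The same holds for ${\bf y}$. Averaging $\prod_i(1+wx_i)\prod_j(1+\bar wy_j)$ over the phase of $w$ gives
\begin{align*}
\sum_le_l(\xv)e_l({\bf y})u^l\le(1+\lambda u)^n.
\end{align*}
Integrate both sides using $(n+1)\int_0^\infty u^l(1+u)^{-n-2}du=\binom nl^{-1}$. We obtain
\begin{align*}
E(\xv,{\bf y})\le\sum_{l=0}^n\lambda^l\le\min\Big\{n+1,\frac{1+\lambda}{1-\lambda^2}\Big\}\le\min\{n+1,2+2S\}.
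\end{align*}
\end{IEEEproof}

\begin{lemma}[Ordering the columns]\label{lem:order}
Let the weights satisfy $0\le x_{kj}\le\|\Pm_k\|$ and $\sum_jx_{kj}\le\tr\Pm_k$. Put $\Sm_j=x_j\Sig_j$, discard the zero matrices, and order the rest by nonincreasing trace. Let $\ell_j$ be the number of indices $i<j$ in the class of $j$, and let $\epsilon_j=(1+\|\Sm_j\|^{-1}+\ell_j/\tau)^{-1}$. Then:
\begin{itemize}
\item[(a)] if $i<j$ are in the same class, then $c\Sm_j\preceq\Sm_i\preceq\tau c\Sm_j$ for some $c\ge1/\tau$;
\item[(b)] $\sum_j\epsilon_j\le\Lambda$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
Condition \eqref{eq:class} is unaffected by scaling, and taking traces gives $\tau c\ge1$. This proves (a). Summing $\epsilon_j\le\|\Sm_j\|$ gives the first term of $\Lambda$. Also, $\epsilon_j\le\tau/(\ell_j+1+1/\xi)$, and by convexity
\begin{align*}
\sum_{l=1}^{L_m}\frac1{l+1/\xi}\le\int_{1/2}^{L_m+1/2}\frac{dy}{y+1/\xi}\le\log\big(1+L_m\min\{2,\xi\}\big).
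\end{align*}
This gives the second term.
\end{IEEEproof}

In the remaining lemmas, $\Gc$ is the gap with parameter $\sigma\in(0,1/5]$. For $y\ge1$, let $\chi(y)=\log y+\sigma^{-1}\log[\Gamma(y-\sigma)/\Gamma(y)]$ be the gap of a Gamma variable of shape $y$. Note that $\chi(\infty)=0$.

\begin{lemma}[Quadratic forms]\label{lem:quad}
For $1\le y\le y'\le\infty$, we have $\chi(y)-\chi(y')\le1/y-1/y'$. Let $X=x_0+\uv\htp\Am\uv$, with $x_0\ge0$, $\Am\succeq0$, $\E X=1$ and $\|\Am\|\le\epsilon\le1$.
\begin{itemize}
\item[(a)] If $\uv\sim\CN(0,\Id)$, then $\Gc(X)\le\chi(1/\epsilon)\le\epsilon$.
\item[(b)] If $\uv$ satisfies \textbf{A}~\ref{as:v}, $x_0\ge1/(1+s)$ and $\sigma=1/(5\nu)$, then $\Gc(X)\le\nu\epsilon$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
Let $w$ run over $y,y+1,y+2,\ldots$. The series for $\psi$ gives
\begin{align*}
-\chi'(y)=\frac{\psi(y)-\psi(y-\sigma)}\sigma-\frac1y=\sum_w\frac{1+\sigma}{w(w-\sigma)(w+1)}\le\sum_w\frac{2w+1}{w^2(w+1)^2}=\frac1{y^2}.
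\end{align*}
The inequality holds termwise, since $(2w+1)(w-\sigma)-(1+\sigma)w(w+1)\ge(1-5\sigma)w^2\ge0$. Integration proves the first claim.

(a) Let $\alpha_l\le\epsilon$ be the eigenvalues of $\Am$, so that $x_0+\sum_l\alpha_l=1$. For $y\ge0$, concavity of the logarithm gives
\begin{align*}
\E e^{-yX}=e^{-yx_0}\prod_l(1+y\alpha_l)^{-1}\le(1+y\epsilon)^{-1/\epsilon}.
\end{align*}
The right-hand side is the Laplace transform of a Gamma variable with mean one and shape $1/\epsilon$. Integrating against $y^{\sigma-1}dy/\Gamma(\sigma)$ compares the moments of order $-\sigma$.

(b) We may assume $x_0<1$. Put $\lambda=-\log x_0\le\log(1+s)$, so that $\sigma(1+\lambda)\le1$. The second derivative of $y^{-\sigma}$ is decreasing, so $(y^{-\sigma}-1+\sigma(y-1))/(y-1)^2$ is decreasing in $y$. Since $X\ge x_0$ and $\Var X\le\kappa\epsilon(1-x_0)$,
\begin{align*}
\E X^{-\sigma}\le1+\kappa\epsilon\Big[\frac{e^{\sigma\lambda}-1}{1-e^{-\lambda}}-\sigma\Big].
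\end{align*}
We have $e^{\sigma\lambda}-1\le\sigma\lambda(1+\sigma\lambda)$ and $\lambda/(1-e^{-\lambda})\le1+\lambda$. The bracket is thus at most $\sigma\lambda(1+\sigma(1+\lambda))\le2\sigma\lambda$. Hence $\Gc(X)\le2\kappa\lambda\epsilon\le\nu\epsilon$.
\end{IEEEproof}

\begin{lemma}[Gap due to fading]\label{lem:fading}
Assume \textbf{A}~\ref{as:g} or \textbf{A}~\ref{as:v}, and let $\sigma=1/(5\nu)$. For weights $\xv$ as in Lemma~\ref{lem:order}, we have $\Gc(Z(\xv))\le\nu\Lambda$.
\end{lemma}
\begin{IEEEproof}
Order the columns as in Lemma~\ref{lem:order} and absorb the weights, so that $\hv_j=\Sm_j^{1/2}\uv_j$. Let $X_j=\E[Z(\xv)\mid\uv_j,\uv_{j+1},\ldots]$. By (G3) and Lemma~\ref{lem:order}(b), it suffices to show that the gap of $X_j$ given $(\uv_i)_{i>j}$ is at most $\nu\epsilon_j$.

Condition on these vectors. Put $\Ym=\Id+\sum_{i>j}\hv_i\hv_i\htp$ and $\Cm=\Ym+\sum_{i<j}\hv_i\hv_i\htp$. Then
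\begin{align*}
X_j=b+\hv_j\htp\Bm\hv_j,\qquad b=\E\det\Cm,\qquad\Bm=\E[\Cm^{-1}\det\Cm]\preceq b\Id.
\end{align*}
The mean of $X_j$ is $\mu=b+\tr\Bm\Sm_j\le(1+s)b$. By Lemma~\ref{lem:quad}, it remains to prove that
\begin{align}\label{eq:key}
\big\|\Sm_j^{1/2}\Bm\Sm_j^{1/2}\big\|\le\epsilon_j\mu.
\end{align}

Let $\vv=\Sm_j^{1/2}{\bf e}$ for a unit vector ${\bf e}$, and let $\Vm=\vv\vv\htp$. Then $\Vm\preceq\Sm_j$ and $\Vm\preceq\|\Sm_j\|\Id$. By \eqref{eq:mixed},
\begin{align*}
\mu=\prod_{i\le j}(1+\partial_{\Sm_i})\det(\Ym),\qquad T:=\vv\htp\Bm\vv=\partial_\Vm\prod_{i<j}(1+\partial_{\Sm_i})\det(\Ym).
\end{align*}
Set $c_j=1$. For $i<j$, let $c_i$ be the constant of Lemma~\ref{lem:order}(a) if $i$ is in the class of $j$, and let $c_i=0$ otherwise. The matrices $\Sm_i'=\Sm_i-c_i\Vm$ and $\Ym'=\Ym-\Vm/\|\Sm_j\|$ are positive semidefinite. Since $\Vm$ has rank at most one,
\begin{align*}
\mu=\big(1+\|\Sm_j\|^{-1}\partial_\Vm\big)\prod_{i\le j}\big(1+\partial_{\Sm_i'}+c_i\partial_\Vm\big)\det(\Ym').
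\end{align*}
Expand in powers of $\partial_\Vm$ and use $\partial_\Vm^2\det=0$. The term without $\partial_\Vm$ is nonnegative by \eqref{eq:pos}. In the terms with one factor $\partial_\Vm$, the primes can be removed, again because $\partial_\Vm^2\det=0$. Hence
\begin{align*}
\mu\ge\|\Sm_j\|^{-1}\partial_\Vm\prod_{i\le j}(1+\partial_{\Sm_i})\det(\Ym)+\sum_{i\le j}c_i\,\partial_\Vm\prod_{l\le j,\,l\ne i}(1+\partial_{\Sm_l})\det(\Ym).
\end{align*}
The first term is at least $T/\|\Sm_j\|$, and the summand $i=j$ equals $T$. If $i<j$ is in the class of $j$, then $\Sm_j\succeq\Sm_i/(\tau c_i)$ and $1\ge1/(\tau c_i)$. By \eqref{eq:pos}, replacing the factor $1+\partial_{\Sm_j}$ with $(1+\partial_{\Sm_i})/(\tau c_i)$ cannot increase the summand, which is therefore at least $T/\tau$. Altogether, $\mu\ge(\|\Sm_j\|^{-1}+1+\ell_j/\tau)T=T/\epsilon_j$. This proves \eqref{eq:key}.
\end{IEEEproof}

\begin{lemma}[Gap due to a precoder]\label{lem:haar}
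Let $\Am,\Pm\succeq0$ be $n\times n$, let $\Wm$ be Haar unitary, and let $X=\det(\Id+\Am\Wm\Pm\Wm\htp)$. Then
\begin{align*}
\Gc(X)\le\log\min\{n+1,\ 1+\|\Pm\|\tr\Am/n\}.
\end{align*}
\end{lemma}
\begin{IEEEproof}
We may take $\Am=\diag(\alv)$ and $\Pm=\diag(\pv)$.

\emph{First bound.} By \eqref{eq:cb} and (G2), it suffices to treat $|\det\Wm_{\Ic\Jc}|^2$ with $|\Ic|=|\Jc|=l$. Complementary minors of a unitary matrix have the same modulus, so we may assume $l\le n/2$. Let $\Gm$ be $n\times l$ with i.i.d.\ $\CN(0,1)$ entries. The matrix $\Gm(\Gm\htp\Gm)^{-1/2}$ is distributed as $l$ columns of $\Wm$ and is independent of $\Gm\htp\Gm$. The squared modulus of an $l\times l$ minor of $\Gm$ therefore has the law of $|\det\Wm_{\Ic\Jc}|^2$ times an independent factor. It also has the law of a product of independent Gamma variables of shapes $1,\dots,l$. By (G1) and Lemma~\ref{lem:quad},
\begin{align*}
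\Gc(|\det\Wm_{\Ic\Jc}|^2)\le\sum_{i\le l}\chi(i)\le\sum_{i\le l}\frac1i\le\log(2l+1)\le\log(n+1).
\end{align*}

\emph{Second bound.} The law of $X$ is symmetric in $\Am$ and $\Pm$. It is thus enough to show that $\Gc(X)\le\log(1+\alpha\bar p)$ whenever $\|\Am\|\le\alpha$. We use induction on $n$. For $n=1$, $X$ is constant. For $n>1$, let $p_1$ be the largest entry of $\pv$, let $\bar p'$ be the average of the others, and let $\wv$ be the first column of $\Wm$. A subscript $-i$ will mean that entry $i$ is deleted.

A Schur complement in $\Id+\Pm^{1/2}\Wm\htp\Am\Wm\Pm^{1/2}$ gives
\begin{align*}
X=(1+p_1\wv\htp\Am\wv)\det\big(\Id+\Am'\Wm'\diag(\pv_{-1})\Wm'{}\htp\big).
\end{align*}
Here $\Wm'$ is Haar of size $n-1$ given $\wv$, and $\Am'$ is the compression to $\wv^\perp$ of the matrix $\Am-p_1\Am\wv\wv\htp\Am/(1+p_1\wv\htp\Am\wv)$. This matrix lies between $0$ and $\Am$. By induction, the gap of $X$ given $\wv$ is at most $\log(1+\alpha\bar p')$.

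We next compute $\E[X\mid\wv]$. For fixed $\Ic$, the Cauchy--Binet formula gives
\begin{align*}
\sum_{\Jc\not\ni1}|\det\Wm_{\Ic\Jc}|^2=\det(\Id-\wv_\Ic\wv_\Ic\htp)=\sum_{i\notin\Ic}|w_i|^2,\qquad\sum_{\Jc\ni1}|\det\Wm_{\Ic\Jc}|^2=\sum_{i\in\Ic}|w_i|^2.
\end{align*}
Given $\wv$, the other columns are exchangeable. By \eqref{eq:cb}, $\E[X\mid\wv]=\sum_id_i|w_i|^2$ for some constants $d_i$. Taking for $\wv$ the $i$th basis vector shows that $d_i=(1+\alpha_ip_1)E(\alv_{-i},\pv_{-1})$. Expanding the permanent along row $i$, and using that $p_1$ is the largest entry,
\begin{align*}
\E X=\frac1n\sum_j(1+\alpha_ip_j)E(\alv_{-i},\pv_{-j})\ge(1+\alpha_i\bar p)E(\alv_{-i},\pv_{-1}).
\end{align*}
Hence $d_i\le\beta\,\E X$ with $\beta=(1+\alpha p_1)/(1+\alpha\bar p)\in[1,n]$, while $\sum_id_i=n\,\E X$.

Write $\wv=\gv/\|\gv\|$ with $\gv\sim\CN(0,\Id_n)$. Then $\sum_id_i|g_i|^2$ is the product of the independent variables $\|\gv\|^2$ and $\E[X\mid\wv]$. By (G1) and Lemma~\ref{lem:quad},
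\begin{align*}
\Gc(\E[X\mid\wv])\le\chi(n/\beta)-\chi(n)\le\frac{\beta-1}n.
\end{align*}
Since $p_1-\bar p=(n-1)(\bar p-\bar p')$,
\begin{align*}
\frac{\beta-1}n\le\frac{\alpha(\bar p-\bar p')}{1+\alpha\bar p}\le\log\frac{1+\alpha\bar p}{1+\alpha\bar p'}.
\end{align*}
Property (G3) completes the induction.
\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{telatar} E. Telatar, ``Capacity of multi-antenna Gaussian channels,'' \emph{Eur. Trans. Telecommun.}, vol. 10, 1999.
\bibitem{hcd} J. Hoydis, R. Couillet, and M. Debbah, ``Random beamforming over correlated fading channels,'' arXiv:1105.0569, 2011.
\bibitem{chd} R. Couillet, J. Hoydis, and M. Debbah, ``Random beamforming over quasi-static and fading channels: A deterministic equivalent approach,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.
\bibitem{sv} R. Speicher and C. Vargas, ``Free deterministic equivalents, rectangular random matrix models, and operator-valued free probability theory,'' \emph{Random Matrices Theory Appl.}, vol. 1, 2012.
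\bibitem{lgx} A.-A. Lu, X. Gao, and C. Xiao, ``Free deterministic equivalents for the analysis of MIMO multiple access channel,'' arXiv:1605.07098, 2016.
\bibitem{hklnp} W. Hachem, O. Khorunzhiy, P. Loubaton, J. Najim, and L. Pastur, ``A new approach for capacity analysis of large dimensional multi-antenna channels,'' arXiv:cs/0612076, 2006.
\bibitem{zhuang} Z. Zhuang, A. Tang, X. Zhang, D. Xu, and S. Song, ``A unified framework for characterizing general MIMO channels,'' arXiv:2610.08932, 2026.
\bibitem{hln} W. Hachem, P. Loubaton, and J. Najim, ``A CLT for information-theoretic statistics of Gram random matrices with a given variance profile,'' \emph{Ann. Appl. Probab.}, vol. 18, 2008.
\bibitem{llp} H. Li, X. Liu, and G. Pan, ``Mutual information and outage analysis of correlated non-Gaussian MIMO channels,'' arXiv:2612.10334, 2026.
\bibitem{parraud} F. Parraud, ``On the operator norm of non-commutative polynomials in deterministic matrices and iid Haar unitary matrices,'' \emph{Probab. Theory Related Fields}, vol. 182, 2022.
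\bibitem{gao} X. Gao, B. Jiang, X. Li, A. B. Gershman, and M. R. McKay, ``Statistical eigenmode transmission over jointly correlated MIMO channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, 2009.
\bibitem{oyman} \"O. Oyman, R. U. Nabar, H. B\"olcskei, and A. J. Paulraj, ``Characterizing the statistical properties of mutual information in MIMO channels,'' \emph{IEEE Trans. Signal Process.}, vol. 51, 2003.
\bibitem{mss} A. W. Marcus, D. A. Spielman, and N. Srivastava, ``Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem,'' \emph{Ann. of Math.}, vol. 182, 2015.
\bibitem{mssfree} A. W. Marcus, D. A. Spielman, and N. Srivastava, ``Finite free convolutions of polynomials,'' \emph{Probab. Theory Related Fields}, vol. 182, 2022.
\bibitem{gurvits} L. Gurvits, ``Van der Waerden/Schrijver--Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: One theorem for all,'' \emph{Electron. J. Combin.}, vol. 15, 2008.
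\bibitem{aog} N. Anari and S. Oveis Gharan, ``A generalization of permanent inequalities and applications in counting and optimization,'' in \emph{Proc. ACM STOC}, 2017.
\bibitem{gl} L. Gurvits and J. Leake, ``Counting matchings via capacity-preserving operators,'' \emph{Combin. Probab. Comput.}, vol. 30, 2021.
\bibitem{aj} O. Arizmendi and S. G. G. Johnston, ``Free probability via entropic optimal transport,'' arXiv:2309.12196, 2023.
\bibitem{ms} T. Mai and R. Speicher, ``Fuglede--Kadison determinants of matrix-valued semicircular elements,'' preprint, 2024.
\bibitem{barv99} A. Barvinok, ``Polynomial time algorithms to approximate permanents and mixed discriminants within a simply exponential factor,'' \emph{Random Structures Algorithms}, vol. 14, 1999.
\bibitem{barv16} A. Barvinok, ``Concentration of the mixed discriminant of well-conditioned matrices,'' arXiv:1506.03308, 2015.
\bibitem{hnw} Y. Han and J. Niles-Weed, ``Approximate independence of permutation mixtures,'' arXiv:2408.09341, 2024.
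\bibitem{yaskov} P. Yaskov, ``The universality principle for spectral distributions of sample covariance matrices,'' arXiv:1410.5190, 2014.
\bibitem{ego} G. P. Egorychev, ``The solution of van der Waerden's problem for permanents,'' \emph{Adv. Math.}, vol. 42, 1981.
\bibitem{fal} D. I. Falikman, ``Proof of the van der Waerden conjecture regarding the permanent of a doubly stochastic matrix,'' \emph{Math. Notes}, vol. 29, 1981.
\bibitem{wagner} D. G. Wagner, ``Multivariate stable polynomials: Theory and applications,'' \emph{Bull. Amer. Math. Soc.}, vol. 48, 2011.
\end{thebibliography}
\end{document}
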